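# The Belyi degree of Fermat curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Belyi degree of a curve is the least degree of a map from the curve to the projective line that is unramified outside three points. For the Fermat curve of degree $n$, it is known to lie between $n^2-3n+3$ and $n^2$. We prove that it equals $n^2$ for all sufficiently large $n$, and we find all the maps attaining this minimum: there are $6$, $24$ or $60$ of them, according as $\gcd(n,4)$ is $1$, $2$ or $4$. This follows from a general criterion. A Belyi map has minimal degree as soon as it has few cusps and a fixed nontrivial word moves few of its sheets. The proof combines the Schwarz lemma with a count of the zeros of two logarithmic differentials.

## Contents

1. Belyi maps and the Belyi degree.
2. Standard functions.
3. Almost extremal sequences, colours.
4. Two inequalities.
5. Rigidity of almost extremal sequences.
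6. Belyi maps of minimal degree.
7. Fermat curves.

## 1 Belyi maps and the Belyi degree

Let $X$ be a compact connected Riemann surface of genus $g$ and let $u$ be a nonconstant meromorphic function on $X$. Set $S(u)=u^{-1}\{0,1,\infty\}$ and denote by $e_x(u)$ the local degree of $u$ at $x$. The divisor of $du/u$ has degree $2g-2$, so that

$$\sum_{u(x)\neq 0,\infty}(e_x(u)-1)=2g-2+|u^{-1}\{0,\infty\}|. \tag{1}$$

Keeping only the points above $1$, we obtain the inequality of Stothers and Mason

$$\deg u\le 2g-2+|S(u)|. \tag{2}$$

Equality holds exactly when $u$ is a **Belyi map**, that is, when it is unramified outside $S(u)$. The elements of $S(u)$ are then its **cusps**. By Belyi's theorem [Be], such a map exists if and only if $X$ can be defined over $\overline{\mathbf Q}$. The least degree of a Belyi map on $X$ is the **Belyi degree** of $X$.

Let $\mathbf H$ be the upper half-plane and let $\Gamma\subset \mathrm{PSL}_2(\mathbf Z)$ be the principal congruence subgroup of level $2$, a free group of rank two. The modular function $\lambda$ identifies $\Gamma\backslash\mathbf H$ with $P=\mathbf C-\{0,1\}$, which has hyperbolic area $2\pi$. For a subgroup $\Lambda$ of index $d$ in $\Gamma$, let $X_\Lambda$ be the compactification of $X_\Lambda^\circ=\Lambda\backslash\mathbf H$. Then $\lambda$ induces a Belyi map of degree $d$ on $X_\Lambda$, and every Belyi map arises in this way. Its **monodromy** is the action of $\Gamma$ on the $d$ cosets $\Lambda\gamma$. We freely regard functions on $X_\Lambda$ as $\Lambda$-invariant functions on $\mathbf H$.

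Our main example is the Fermat curve $F_n$, with affine equation $x^n+y^n=1$. The function $x^n$ is a Belyi map of degree $n^2$ with $3n$ cusps. Since every Belyi map has at least three cusps, (2) places the Belyi degree of $F_n$ between $n^2-3n+3$ and $n^2$. These bounds are given by Javanpeykar and Voight [JV, §2], who prove that the Belyi degree of $F_4$ is $8$; that of $F_3$ is $3$. To our knowledge, no better bounds were known for $n\geq5$. Theorem 7.1 gives the exact value for all $n$ beyond an absolute constant $n_0$. We use compactness arguments and do not compute $n_0$, so finitely many cases remain open.

The Belyi degree was introduced by Liţcanu [Li]. See [K] for upper bounds, [J] for its relation to Arakelov invariants and [JV] for its computability. Zapponi [Z] bounds it from below by the largest prime of stable bad reduction, which for $F_n$ is at most $n$. The coexistence of several uniform dessins on one curve is studied in [GTW]. Here, no assumption is made on the ramification of the competing map.

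## 2 Standard functions

Throughout §§2–5, we fix an element $w\neq1$ of $\Gamma$ and denote by $N$ the normal subgroup that it generates. We use two classical facts on Fuchsian groups (see [B]). First, $N$ is non-elementary, so it contains two non-commuting hyperbolic elements $a$ and $b$. Second, $\Gamma$ has only finitely many conjugacy classes of hyperbolic elements of given trace.

A function $f$ on $\mathbf H$ is **standard** if $f=\lambda\circ\mu$, where $\mu\in\mathrm{PSL}_2(\mathbf R)$ and $\mu N\mu^{-1}\subset\Gamma$. It depends only on the coset $\Gamma\mu$, and determines it. If $f$ is standard, then so are $1-f$ and $1/f$, since the automorphisms of $P$ are induced by $\mathrm{PSL}_2(\mathbf Z)$.

**2.1 Lemma.** *There are finitely many standard functions.*

**Proof.** After multiplying $\mu$ on the left by an element of $\Gamma$, we may assume that $a'=\mu a\mu^{-1}$ belongs to a fixed finite set. For given $a'$, the possible $\mu$ form a coset of the centralizer of $a$, which is isomorphic to $\mathbf R$. Replacing $\mu$ by $a'^k\mu=\mu a^k$, we bring it into a fixed compact set. As $\Gamma$ is discrete, $\mu b\mu^{-1}$ now belongs to a finite set. Finally, $\mu$ is determined by $\mu a\mu^{-1}$ and $\mu b\mu^{-1}$, since only the identity commutes with both $a$ and $b$. ∎

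The group $\Gamma$ permutes the standard functions by $f\mapsto f\circ\gamma$. The kernel $\Gamma_1$ of this action is a normal subgroup containing $N$, of finite index $M$. Set $Y=X_{\Gamma_1}$. The surface $Y^\circ$ has Euler characteristic $-M$. Every standard function induces a covering $Y^\circ\to P$, which has degree $M$ by comparison of areas. It is thus a Belyi map on $Y$ whose set of cusps is $Y-Y^\circ$.

We will compare two functions $u$ and $f$ by means of the quotients

$$q_0(u,f)=\frac uf,\qquad q_1(u,f)=\frac{1-u}{1-f}.$$

**2.2 Lemma.** *Let $f\neq f'$ be standard functions.*

*i) For $j\in\{0,1\}$, the function $\varphi=q_j(f',f)$ on $Y$ is nonconstant, and*

$$\sum_{s\in Y^\circ}(e_s(\varphi)-1)+\sum_{\substack{s\in Y-Y^\circ\\ \varphi(s)\neq0,\infty}}e_s(\varphi)=M.$$

*ii) There is no cusp of $Y$ at which $q_0(f',f)$ and $q_1(f',f)$ both take the value $1$.*

**Proof.** Both $f$ and $f'$ map $Y^\circ$ onto $P$. A relation $f'=cf$ would therefore give $cP=P$, hence $c=1$. The same applies to $1-f$ and $1-f'$, so $\varphi$ is nonconstant. Its zeros and poles are cusps. Apply (1) to $\varphi$ and add the number of the remaining cusps to both sides. This gives i).

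Suppose that both quotients take the value $1$ at a cusp $s$. Replacing $(f,f')$ by $(1-f,1-f')$ or $(1/f,1/f')$ if necessary, we may assume that $f(s)=f'(s)=0$ and that $f'/f$ tends to $1$ at $s$. Choose a coordinate $\tau$ on $\mathbf H$ in which $s$ corresponds to $i\infty$. Then $f=\lambda(r\tau+t)$ and $f'=\lambda(r'\tau+t')$, with $r,r'>0$ and $t,t'\in\mathbf R$. Since $\lambda(\tau)\sim16e^{i\pi\tau}$, we get $r=r'$ and $t\equiv t'\pmod 2$. Hence $f=f'$, a contradiction. ∎

For a holomorphic map $v$ from an open subset of $\mathbf H$ to $P$, let $\|v'\|$ be the norm of its derivative for the hyperbolic metrics of $\mathbf H$ and $P$.

**2.3 Lemma.** *Let $(v_k)$ be a sequence of meromorphic functions on $\mathbf H$ with the following properties:*

*i) For each $c\in N$, we have $v_k\circ c=v_k$ for large $k$.*

*ii) For each compact set $K\subset \mathbf H$, we have $v_k(K)\subset P$ for large $k$.*

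*iii) There are points $z_k$ in a fixed compact set such that $\|v_k'(z_k)\|\to1$.*

*Then a subsequence converges locally uniformly to a standard function.*

**Proof.** We pass to subsequences without further mention. Let $z_k\to z$, and choose hyperbolic discs $B_k$ centered at $z$, with radii tending to infinity, such that $v_k(B_k)\subset P$. Write $v_k=\lambda\circ U_k$ on $B_k$. Choose $\mu_k\in\mathrm{PSL}_2(\mathbf R)$ such that $V_k=\mu_k^{-1}U_k$ fixes $z_k$ and has positive derivative there. By Montel's theorem, $V_k$ converges to a holomorphic self-map of $\mathbf H$ fixing $z$ with derivative $1$. By the Schwarz lemma, this map is the identity.

Let $c\in N$. For large $k$, the maps $U_k\circ c$ and $U_k$ lift the same function on the nonempty convex set $B_k\cap c^{-1}B_k$. Thus $U_k\circ c=\gamma_k(c)\circ U_k$ for some $\gamma_k(c)\in\Gamma$. Since $V_k$ tends to the identity,

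$$\mu_k^{-1}\gamma_k(c)\mu_k\longrightarrow c. \tag{3}$$

The trace of $\gamma_k(a)$ is an integer, so for large $k$ it equals that of $a$, up to sign. We may multiply $U_k$ and $\mu_k$ on the left by a common element of $\Gamma$; this conjugates $\gamma_k(a)$ and leaves $V_k$ unchanged. We can therefore assume that $\gamma_k(a)=a'$ is independent of $k$.

By (3), the point $\mu_k(z)$ stays at bounded distance from the axis of $a'$. Multiplying by powers of $a'$, we make it stay in a compact set, so that $\mu_k$ converges to some $\mu$. Now (3) shows that $\mu c\mu^{-1}=\lim\gamma_k(c)$ belongs to $\Gamma$ for every $c\in N$. Hence $v_k$ tends to the standard function $\lambda\circ\mu$. ∎

## 3 Almost extremal sequences, colours

Consider a sequence of pairs $(\Lambda,u)$, where $\Lambda$ is a subgroup of finite index $m$ in $\Gamma_1$ and $u$ is a nonconstant meromorphic function on $X=X_\Lambda$. We omit the index of the sequence from the notation. Let $g$ be the genus of $X$, and set $C=X-X^\circ$ and $S=C\cup S(u)$. The sequence is **almost extremal** if

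$$|S|=o(m),\qquad \deg u\geq Mm-o(m),$$

and if $w$ moves only $o(m)$ of the cosets $\Lambda\gamma$, $\gamma\in\Gamma$. In this case $m\to\infty$. Since $2g-2+|C|=Mm$, we deduce from (2) that

$$2g-2+|S|=Mm+o(m),\qquad \deg u=Mm+o(m). \tag{4}$$

The $m$ cosets $\Lambda\gamma$ with $\gamma\in\Gamma_1$ will be called **sheets**, and we denote a sheet simply by $\gamma$. It defines a map $p_\gamma:\mathbf H\to X^\circ$, $z\mapsto\Lambda\gamma z$, and a function $u_\gamma=u\circ p_\gamma$. Standard functions descend to $X$ and satisfy $f\circ p_\gamma=f$. A property holds for **almost all** sheets if it fails for only $o(m)$ of them.

The next lemma compares hyperbolic metrics with different sets of punctures. Such comparisons were used for Belyi curves by Brooks [Br]. Looking at a surface from almost all of its sheets is the point of view of Benjamini and Schramm [BS].

**3.1 Lemma.** *Consider an almost extremal sequence, a compact set $K\subset\mathbf H$ and $\eta>0$. For almost all sheets $\gamma$, there is a standard function $f$ such that $|u_\gamma-f|<\eta$ on $K$.*

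**Proof.** First, let $K'\subset\mathbf H$ be any compact set. A point of $X$ belongs to $p_\gamma(K')$ for a number of sheets that is bounded in terms of $K'$. Indeed, if $p_\gamma(K')$ meets $p_{\gamma'}(K')$, then $\Lambda\gamma'=\Lambda\gamma\sigma$ for one of the finitely many $\sigma\in\Gamma_1$ such that $\sigma K'$ meets $K'$.

On $X-S$, let $\rho$ be the hyperbolic area form of $X^\circ$, let $\rho_u$ be the pull-back by $u$ of that of $P$, and let $\rho_S$ be that of $X-S$ itself. The Schwarz lemma gives $\rho\le\rho_S$ and $\rho_u\le\rho_S$. By (4) and the Gauss–Bonnet formula, all three forms have mass $2\pi Mm+o(m)$. Hence $\int|\rho-\rho_u|=o(m)$. If $B$ is the closed hyperbolic disc of center $i$ and radius $1$, the first remark gives

$$\sum_\gamma\int_B\bigl|1-\|u_\gamma'\|^2\bigr|=o(m).$$

Enumerate $N$ as $c_1,c_2,\dots$ and fix an integer $k\geq1$. For almost all sheets, the function $u_\gamma$ has the following three properties.

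- It is invariant under $c_1,\dots,c_k$. Indeed, each of these elements is a product of conjugates of $w^{\pm1}$, so it moves $o(m)$ sheets.
- It maps the closed disc of center $i$ and radius $k$ into $P$. This follows from $|S|=o(m)$ and the first remark.
- It satisfies $\bigl|1-\|u_\gamma'\|^2\bigr|<1/k$ at some point of $B$.

By Lemma 2.3, if $k$ is large enough in terms of $K$ and $\eta$, then every meromorphic function with these properties is within $\eta$ of a standard function on $K$. ∎

For each sheet $\gamma$, choose a standard function $f_\gamma$ nearest to $u_\gamma$ for the uniform spherical distance on $B$. We call it the **colour** of $\gamma$.

**3.2 Proposition.** *Consider an almost extremal sequence.*

*i) For every compact set $K$ and every $\eta>0$, almost all sheets satisfy $|u_\gamma-f_\gamma|<\eta$ on $K$.*

*ii) For every $\sigma\in\Gamma_1$, almost all sheets satisfy $f_{\gamma\sigma}=f_\gamma$.*

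**Proof.** The standard functions are finite in number and have distinct restrictions to $B$. Hence, if $u_\gamma$ is close enough to one of them on $B$, that function is its colour. The first assertion now follows from Lemma 3.1 applied to $K\cup B$. For the second, apply the first to $K=\sigma B$, and use $u_{\gamma\sigma}=u_\gamma\circ\sigma$ and $f_\gamma\circ\sigma=f_\gamma$. ∎

## 4 Two inequalities

In this section, $X$ is any compact connected Riemann surface, of genus $g$. We write $b_0$ and $b_1$ for Betti numbers.

**4.1 Lemma.** *Let $\psi$ be a nonconstant meromorphic function on $X$. Let $\Delta_1,\dots,\Delta_r$ be disjoint open discs in $\mathbf C^*$ and choose points $t_k\in\Delta_k$. For $x\in\psi^{-1}(\Delta_k)$, let $\ell(x)$ be the degree of $\psi$ on the component of $\psi^{-1}(\Delta_k)$ containing $x$. Then*

$$\sum_{k=1}^r\Bigl(b_1(\psi^{-1}(\Delta_k))+\sum_{\psi(x)=t_k}\Bigl(1-\frac1{\ell(x)}\Bigr)\Bigr)\le 2g-2+|\psi^{-1}\{0,\infty\}|.$$

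**Proof.** A component $W$ of $\psi^{-1}(\Delta_k)$ has Euler characteristic $1-b_1(W)$. If its degree is $\ell$, the Riemann–Hurwitz formula shows that it contains $\ell-1+b_1(W)$ critical points, counted with multiplicity. It contains at most $\ell$ points above $t_k$, and these contribute at most $\ell-1$ to the inner sum. We conclude by (1). ∎

The second inequality is a form of Lelong's monotonicity formula [Le]. We normalize $dd^c=\frac i{2\pi}\partial\bar\partial$ and denote by $\omega=dd^c\log(1+|t|^2)$ the Fubini–Study form.

**4.2 Lemma.** *Let $h_0,h_1$ be nonconstant meromorphic functions on $X$. Set $H=|h_0|^2+|h_1|^2$ and let $V$ be a union of components of $\{H<\delta^2\}$. Denote by $n_j(t)$ the number of points of $V$ at which $h_j=t$. Then*

$$\int_V(h_1/h_0)^*\omega\le\frac1{\pi\delta^2}\int_{|t|<\delta}\bigl(n_0(t)+n_1(t)\bigr)\,dA(t),$$

*where $dA$ is the Lebesgue measure.*

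**Proof.** On $V$, the current $dd^c\log H$ is the sum of $(h_1/h_0)^*\omega$ and of positive point masses at the common zeros of $h_0$ and $h_1$. Let $r\in(0,\delta^2)$ be a regular value of $H$. The set $V_r=V\cap\{H<r\}$ is relatively compact in $V$. Applying Stokes' formula twice, we get

$$\int_{V_r}(h_1/h_0)^*\omega\le\int_{\partial V_r}d^c\log H=\frac1r\int_{\partial V_r}d^cH=\frac1r\int_{V_r}dd^cH.$$

Since $dd^cH=\frac1\pi(h_0^*dA+h_1^*dA)$, the lemma follows by letting $r$ tend to $\delta^2$. ∎

## 5 Rigidity of almost extremal sequences

We now turn the approximation of §3 into an equality. The idea is to compare $u$ with a frequent colour $f$. The sheets already account for nearly all the critical points that (1) allows for $q_0(u,f)$ and $q_1(u,f)$. If $u\neq f$, Lemma 4.2 forces a positive proportion of additional ones.

**5.1 Proposition.** *In an almost extremal sequence, the function $u$ is standard for infinitely many terms.*

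**Proof.** Suppose the contrary. After passing to a subsequence, $u$ is never standard, and there is a standard function $f$ which is the colour of $\alpha m+o(m)$ sheets, with $\alpha>0$. For $j\in\{0,1\}$, set $\psi_j=q_j(u,f)$ and $h_j=\psi_j-1$. Thus

$$h_0=\frac{u-f}f,\qquad h_1=\frac{u-f}{f-1},\qquad \frac{h_1}{h_0}=\frac f{f-1}. \tag{5}$$

If $\psi_0$ were a constant $c$, then $c\neq0,1$, and $S$ would contain the $Mm$ points of $f^{-1}(1/c)$. The same argument applies to $\psi_1$. Discarding finitely many terms, we may therefore assume that both $\psi_j$ are nonconstant, and by (4) that their degrees are at most $3Mm$. Their zeros and poles belong to $S$. Set $H=|h_0|^2+|h_1|^2$.

*Step 1. Choices on $Y$.* The choices in this step are the same for all terms of the sequence. Let $\varphi$ run through the finitely many functions $q_j(f',f)$, where $j\in\{0,1\}$ and $f'\neq f$ is standard. Choose a finite set $A\subset\mathbf C^*$ containing $1$, the finite nonzero critical values of each $\varphi$, and its finite nonzero values at the cusps. Choose an embedded bouquet $R\subset Y^\circ$ of $M+1$ loops which is a deformation retract of $Y^\circ$ and on which no $\varphi$ takes the value $1$.

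Take $\delta>0$ so small that the closed discs of radius $2\delta$ centered at the points of $A$ are disjoint and avoid $0$. For each $\varphi$, the inverse image of these discs is a disjoint union of closed discs $D_s$, one around each $s\in\varphi^{-1}(A)$. We have $D_s-\{s\}\subset Y^\circ$, and on $D_s$ the function $\varphi-\varphi(s)$ is the $e_s$-th power of a coordinate, where $e_s=e_s(\varphi)$. Decreasing $\delta$ and using Lemma 2.2 ii), we may also assume the following.

(a) For each $\varphi$, we have $|\varphi-1|>2\delta$ on $R$.

(b) If $\varphi=q_j(f',f)$ takes the value $1$ at a cusp $s$, then $|q_{1-j}(f',f)-1|>2\delta$ on $D_s$.

For $a\in A$, let $\Delta_a$ be the open disc of center $a$ and radius $\delta$.

*Step 2. The sheets of colour $f$.* Let $z_0\in\mathbf H$ lie above the vertex of $R$. Lift the loops of $R$ to paths $r_0,\dots,r_M$ starting at $z_0$ and ending at $\sigma_0z_0,\dots,\sigma_Mz_0$, with $\sigma_k\in\Gamma_1$. The inverse image $\widetilde R$ of $R$ in $X^\circ$ is a connected graph and a deformation retract of $X^\circ$. Its vertices $p_\gamma(z_0)$ correspond to the sheets, and its edge $p_\gamma(r_k)$ joins $\gamma$ to $\gamma\sigma_k$.

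Let $B_0$ be a closed disc around $z_0$ that embeds in $Y^\circ$. Call a sheet $\gamma$ **principal** if it has colour $f$ and $H<\delta^2$ on $p_\gamma(B_0\cup r_0\cup\dots\cup r_M)$. By Proposition 3.2, for almost all sheets $\gamma$ of colour $f$, the sheet $\gamma$ and its neighbours $\gamma\sigma_k^{\pm1}$ are principal.

Let $G$ be the subgraph of $\widetilde R$ formed by the principal vertices and all the edges between them. It is contained in $\{H<\delta^2\}$. It has $\alpha m+o(m)$ vertices and $(M+1)\alpha m+o(m)$ edges, and only $o(m)$ edges of $\widetilde R$ have exactly one end in $G$. Since $\widetilde R$ is connected, we obtain

$$b_0(G)=o(m),\qquad b_1(G)\geq\alpha Mm-o(m). \tag{6}$$

The group $H_1(G)$ injects into $H_1(\widetilde R)=H_1(X^\circ)$, and the kernel of $H_1(X^\circ)\to H_1(X)$ has rank less than $|C|=o(m)$. The inclusion of $G$ in $X$ factors through $\psi_j^{-1}(\Delta_1)$. Consequently,

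$$b_1(\psi_j^{-1}(\Delta_1))\geq\alpha Mm-o(m). \tag{7}$$

Let $V$ be the union of the components of $\{H<\delta^2\}$ that meet $G$. It contains the disjoint discs $p_\gamma(B_0)$ for $\gamma$ principal. By (5),

$$\int_V(h_1/h_0)^*\omega\geq\kappa\alpha m-o(m),\qquad\text{where }\ \kappa=\int_{B_0}\Bigl(\frac f{f-1}\Bigr)^*\omega>0. \tag{8}$$

*Step 3. The sheets of other colours.* Fix $j\in\{0,1\}$, a complex number $t$ with $0<|t|<\delta$, and an integer $L\geq2$. Define $\ell(x)$ as in Lemma 4.1, for the function $\psi_j$ and the discs $\Delta_a$.

For a standard function $f'\neq f$, put $\varphi=q_j(f',f)$ and $T_{f'}=\varphi^{-1}(A+t)\subset Y^\circ$. Each disc $D_s$ contains $e_s$ points of $T_{f'}$. For such a point $y$, set $\ell_y=e_s$ if $s\in Y^\circ$ and $\ell_y=L$ if $s$ is a cusp. Lemma 2.2 i) gives

$$\sum_{y\in T_{f'}}\Bigl(1-\frac1{\ell_y}\Bigr)\geq\Bigl(1-\frac1L\Bigr)M. \tag{9}$$

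We claim that, for almost all sheets $\gamma$ of colour $f'$ and every $y\in T_{f'}$, there is a point $x=x(\gamma,y)$ of $X$ such that

$$\psi_j(x)=\varphi(y),\qquad \ell(x)\geq\ell_y,\qquad x\notin V, \tag{10}$$

and that these points are pairwise distinct as $f'$, $\gamma$ and $y$ vary.

Let $T$ be the union of the sets $T_{f'}$. Choose a lift $\tilde y\in\mathbf H$ of each $y\in T$, and surround the points of $T$ by small disjoint discs in $Y^\circ$. These lift to disjoint discs in $X^\circ$, one around each point above $T$. We say that a point of such a disc is *near* its center.

Let $y\in T_{f'}\cap D_s$ and $a=\varphi(s)$. The path $\theta\mapsto a+te^{2\pi i\theta}$, for $0\le\theta\le\ell_y-1$, lifts under $\varphi$ to a path $\xi$ in $\mathbf H$ starting at $\tilde y$. This lift meets no critical point of $\varphi$. By Proposition 3.2, for almost all $\gamma$ of colour $f'$, the function $\psi_j\circ p_\gamma=q_j(u_\gamma,f)$ is as close as we wish to $\varphi$ on a compact neighbourhood of $\xi$. By Rouché's theorem, the same path then lifts under $\psi_j\circ p_\gamma$ to a path $\xi_\gamma$ as close as we wish to $\xi$. In particular, we may assume that $p_\gamma(\xi_\gamma(k))$ is near $p_\gamma(\xi(k))$ for $k=0,\dots,\ell_y-1$. Set

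$$x(\gamma,y)=p_\gamma(\xi_\gamma(0)).$$

These points satisfy the first condition in (10). They are pairwise distinct, because the points $p_\gamma(\tilde y)$ are.

The points $p_\gamma(\xi_\gamma(k))$ lie in one fibre of $\psi_j$ and in one component of $\psi_j^{-1}(\Delta_a)$. For the second condition, it is therefore enough to show that the $\ell_y$ points $p_\gamma(\xi(k))$ are distinct.

- If $s\in Y^\circ$, their images in $Y$ are already distinct.
- If $s$ is a cusp, the path $p_\gamma\circ\xi$ lies in a punctured disc above $D_s-\{s\}$. Let $e$ be the ramification index of $X\to Y$ at its puncture. On this disc, $\varphi-a$ is the $(ee_s)$-th power of a coordinate, so the points are distinct if $e\geq L$. A given puncture arises in this way from at most $e$ sheets. Hence at most $L|C|=o(m)$ sheets have to be discarded.

The third condition is clear if $a\neq1$. Suppose that $a=1$.

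- If $s$ is a cusp, then (b) and Proposition 3.2 give $|h_{1-j}(x)|>\delta$ for almost all $\gamma$ of colour $f'$. Thus $x\notin V$.
- If $s\in Y^\circ$, lift $D_s$ to a disc $\widetilde D\subset\mathbf H$ containing $\tilde y$. We have $|\varphi-1|=2\delta$ on its boundary. For almost all $\gamma$ of colour $f'$, the point $x$ lies inside the disc $p_\gamma(\widetilde D)$, and $|h_j|>\delta$ on the boundary of this disc. By (a), the disc does not meet $\widetilde R$. No connected subset of $\{H<\delta^2\}$ can therefore join $x$ to $G$, and again $x\notin V$.

This proves the claim.

*Step 4. Conclusion.* Let $n_j(t)$ be the number of points of $V$ at which $h_j=t$. Each of these points lies in a component of $\psi_j^{-1}(\Delta_1)$ that meets $G$, and there are at most $b_0(G)$ such components. By (6), all but $o(m)$ of the points thus satisfy $\ell(x)\geq2$.

Apply Lemma 4.1 to $\psi_j$, the discs $\Delta_a$ and the values $a+t$. On the left-hand side, keep the points just considered, the points $x(\gamma,y)$, and the term $b_1(\psi_j^{-1}(\Delta_1))$. Using (9), (10), (7) and (4), we obtain

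$$\frac12n_j(t)+\Bigl(1-\frac1L\Bigr)(1-\alpha)Mm+\alpha Mm\le Mm+o(m).$$

Hence $\limsup n_j(t)/m\le2M/L$. The set $V$ does not depend on $L$, so $n_j(t)/m$ tends to $0$ for every $t$ with $0<|t|<\delta$. Since $n_j(t)/m\le3M$, dominated convergence and Lemma 4.2 give

$$\int_V(h_1/h_0)^*\omega=o(m).$$

This contradicts (8). ∎

## 6 Belyi maps of minimal degree

Let $w\neq1$ be an element of $\Gamma$ and let $\varepsilon>0$. A Belyi map of degree $d$ is **$(w,\varepsilon)$-admissible** if it has at most $\varepsilon d$ cusps and $w$ moves at most $\varepsilon d$ points in its monodromy action. The first condition holds if all the ramification indices above $0$, $1$ and $\infty$ are at least $3/\varepsilon$. The second holds if the generators of the monodromy group satisfy the relation $w=1$. Standard functions and the integer $M$ are those attached to $w$ in §2.

**6.1 Theorem.** *For every $w\neq1$, there exists $\varepsilon>0$ with the following property. Let $\beta$ be a $(w,\varepsilon)$-admissible Belyi map of degree $d$ on $X$, and let $u$ be a nonconstant meromorphic function on $X$ such that*

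$$|S(u)|\le2\varepsilon d,\qquad \deg u\geq(1-\varepsilon)d.$$

*Then $u$ is standard. In particular, it is a Belyi map of degree $d$ with the same cusps as $\beta$.*

**Proof.** Otherwise, there is a sequence of examples in which $\varepsilon$ tends to $0$ and $u$ is not standard. Let $\Lambda$ be the subgroup corresponding to $\beta$. Set $\Lambda'=\Lambda\cap\Gamma_1$, $e=[\Lambda:\Lambda']$ and $m=[\Gamma_1:\Lambda']$, so that $ed=Mm$.

On $X_{\Lambda'}$, the function $u$ has degree at least $(1-\varepsilon)Mm$, and the set $S$ of §3 has at most $3\varepsilon Mm$ elements. Since every conjugate of $w$ belongs to $\Gamma_1$, the element $w$ fixes $\Lambda'\gamma$ whenever it fixes $\Lambda\gamma$. It therefore moves at most $\varepsilon Mm$ cosets of $\Lambda'$. The pairs $(\Lambda',u)$ form an almost extremal sequence, contrary to Proposition 5.1.

Finally, a standard function invariant under $\Lambda$ induces a covering $X_\Lambda^\circ\to P$, which has degree $d$ by comparison of areas. ∎

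**6.2 Corollary.** *With $w$ and $\varepsilon$ as in the theorem, let $\beta$ be a $(w,\varepsilon)$-admissible Belyi map of degree $d$ on $X$.*

*i) The Belyi degree of $X$ is $d$.*

*ii) Every Belyi map on $X$ of degree at most $(1+\varepsilon)d$ is standard and has degree $d$. The number of these maps is bounded in terms of $w$ alone.*

*iii) Suppose that $d$ is prime to $M$, or that $d>M$ and the monodromy is primitive. Then these maps are the six compositions of $\beta$ with the automorphisms of $P$.*

**Proof.** For a Belyi map $u$ on $X$, the equality case of (2) gives

$$\deg u-|S(u)|=d-|S(\beta)|\geq(1-\varepsilon)d.$$

If $\deg u\le(1+\varepsilon)d$, then $u$ satisfies the hypotheses of the theorem. Together with Lemma 2.1, this proves i) and ii).

Such a map $u$ is invariant under $\Lambda\Gamma_1$, whose index in $\Gamma$ divides both $d$ and $M$. Under either hypothesis of iii), we get $\Lambda\Gamma_1=\Gamma$; in the second case, this is because $\Lambda$ is a maximal subgroup. Thus $u$ is the composition of $\beta$ with a covering $P\to P$ of degree one. ∎

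**6.3 Examples.**

**6.3.1 Solvable monodromy.** Fix $r\geq1$ and take $w\neq1$ in the $r$-th derived subgroup of $\Gamma$. We obtain a constant $L(r)$ such that a Belyi map realizes the Belyi degree of its source whenever its monodromy group is solvable of derived length at most $r$ and all its ramification indices above $0,1,\infty$ are at least $L(r)$. For instance, the smooth projective model of $x^p+y^q=1$ has Belyi degree $pq$ for all integers $p,q\geq L(1)$.

**6.3.2 Homology coverings.** Consider any Belyi map, of degree $d_0$, corresponding to a subgroup $\Lambda_0$. This group is free of rank $d_0+1$. Set $\Lambda_n=[\Lambda_0,\Lambda_0]\Lambda_0^n$. All these groups contain the derived subgroup of the normal core of $\Lambda_0$, in which we choose $w\neq1$. A loop around a cusp is a primitive element of $H_1(X^\circ_{\Lambda_0},\mathbf Z)$, so $X_{\Lambda_n}\to X_{\Lambda_0}$ has ramification index $n$ at every cusp. Hence the Belyi degree of $X_{\Lambda_n}$ is $d_0n^{d_0+1}$ for all large $n$.

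## 7 Fermat curves

The Belyi map $x^n$ on $F_n$ is a Galois covering with group $(\mathbf Z/n\mathbf Z)^2$. It thus corresponds to the subgroup $\Phi_n=[\Gamma,\Gamma]\Gamma^n$, which is normal in $\mathrm{PSL}_2(\mathbf Z)$.

**7.1 Theorem.** *There exist absolute constants $n_0$ and $\varepsilon>0$ such that, for every $n\geq n_0$, the Belyi degree of $F_n$ is $n^2$. Moreover, every Belyi map on $F_n$ of degree at most $(1+\varepsilon)n^2$ has degree exactly $n^2$. The number of these maps is $6$ if $n$ is odd, $24$ if $n\equiv2\pmod4$, and $60$ if $4$ divides $n$.*

**Proof.** Take for $w$ the commutator of the two usual generators of $\Gamma$,

$$w=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2&1\end{pmatrix}\begin{pmatrix}1&-2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2&1\end{pmatrix}=\begin{pmatrix}21&-8\\8&-3\end{pmatrix},$$

and let $\varepsilon$ be given by Theorem 6.1. The map $x^n$ has degree $n^2$ and $3n$ cusps, and $w$ acts trivially in its monodromy. It is therefore $(w,\varepsilon)$-admissible for $n\geq3/\varepsilon$, and the first two assertions follow from Corollary 6.2.

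By the same corollary, the Belyi maps of degree $n^2$ correspond to the cosets $\Gamma\mu$, with $\mu\in\mathrm{PSL}_2(\mathbf R)$, such that $\mu\Phi_n\mu^{-1}\subset\Gamma$. Such a $\mu$ sends the parabolic fixed points of $\Phi_n$ to those of $\Gamma$. Both sets are equal to $\mathbf P^1(\mathbf Q)$, so $\mu$ is given by a rational matrix. By the theorem of elementary divisors, it belongs to the double coset of $\tau\mapsto D\tau$ under $\mathrm{PSL}_2(\mathbf Z)$, for a unique integer $D\geq1$.

Since $\Phi_n$ and $\Gamma$ are normal in $\mathrm{PSL}_2(\mathbf Z)$, the condition on $\mu$ depends only on $D$. It says that $2D$ divides the lower left entry $c$ of every element of $\Phi_n$. The values $c=2n$ and $c=8$ both occur, so $D$ must divide $\gcd(n,4)$.

Conversely, represent the elements of $\Gamma$ by the matrices whose diagonal entries are congruent to $1$ modulo $4$. The residue of $c/2$ then defines a homomorphism $\Gamma\to\mathbf Z/4\mathbf Z$. If $D$ divides $\gcd(n,4)$, its reduction modulo $D$ is trivial on $\Phi_n$. Hence every such $D$ is allowed.

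The double coset attached to $D$ consists of $6\,[\mathrm{SL}_2(\mathbf Z):\Gamma_0(D)]$ cosets $\Gamma\mu$. This number is $6$, $18$ and $36$ for $D=1$, $2$ and $4$ respectively. Summing over the divisors of $\gcd(n,4)$ gives $6$, $24$ and $60$. ∎

**7.2 Example.** For large odd $n$, the Belyi maps of minimal degree on $F_n$ are

$$x^n,\quad y^n,\quad x^{-n},\quad y^{-n},\quad -(x/y)^n,\quad -(y/x)^n.$$

For even $n$, one of the additional maps is

$$\left(\frac{1-x^{n/2}}{1+x^{n/2}}\right)^2.$$

Indeed, this function has degree $n^2$ and takes the values $0,1,\infty$ only at the $3n$ cusps of $x^n$, so equality holds in (2). Some hypothesis is thus needed in Corollary 6.2 iii). Some lower bound on $n$ is also needed in Theorem 7.1, since the Belyi degree of $F_4$ is $8$.
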